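# A short proof of the revised Ghys conjecture, and a gap in its extension to wild actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikós, Pyber and Szabó state that a finite group acting effectively on a topological manifold with finitely generated homology has a nilpotent normal subgroup of bounded index. We give a short proof, with the same dependence of the bound, for smooth, locally linear, PL and free actions, and for all continuous actions in dimension at most four. For arbitrary continuous actions, we reduce the statement to its special case for the groups $\mathbb Z_p\rtimes\mathbb Z_m$. We do not prove that case when the fixed set is wild, and we show that the original proof of it is incorrect.

## 1. Results

Manifolds are Hausdorff, second countable and without boundary. A manifold with boundary is handled by passing to its interior. We write $\operatorname{Fit}(G)$ for the largest nilpotent normal subgroup of a finite group $G$.

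The revised Ghys conjecture says that $|G:\operatorname{Fit}(G)|$ is bounded as $G$ ranges over the finite groups of diffeomorphisms of a compact manifold. Special cases are due to Mundet i Riera [M] and to Mundet i Riera and Sáez-Calvo [MSC], among others. The only general treatment I know is that of Csikós, Pyber and Szabó, whose main theorem [CPS, Theorem 1.4] is the following.

> **(T)** If a finite group $G$ acts continuously and effectively on a topological $d$-manifold $M$ with $H_*(M;\mathbb Z)$ finitely generated, then $|G:\operatorname{Fit}(G)|$ is bounded in terms of $d$ and $H_*(M;\mathbb Z)$.

For such an action put
$$w=\max\{\,|N_G(C):C_G(C)| \;:\; C\le G \text{ of prime order},\ M^C\neq\emptyset\,\},$$
with $w=1$ if the action is free. Fix an integer $b$, depending only on $H_*(M;\mathbb Z)$, such that $\dim H_*(M;\mathbb F_p)\le b$ for all primes $p$.

**Theorem A.** *Let $G$ and $M$ be as in (T), with $M$ connected. Then $|G:\operatorname{Fit}(G)|$ is bounded in terms of $d$, $H_*(M;\mathbb Z)$ and $w$.*

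Call a space *tame* if its points with a Euclidean neighbourhood form a nonempty connected set.

**Theorem B.** *Suppose also that $d\ge1$ and that all components of $M^C$ are tame for every $C\le G$ of odd prime order. Then $w\le bd$.*

**Corollary C.**

1. *(T) holds for smooth, locally linear, PL and free actions, and for all continuous actions when $d\le4$. In particular, the revised Ghys conjecture holds.*
2. *(T) is equivalent to its special case in which $M$ is connected, $G=\mathbb Z_p\rtimes\mathbb Z_m$ with $p\nmid m$, and $\mathbb Z_p$ has a fixed point.*

**Where this falls short.** I do not prove (T) for all continuous actions. The missing case, described in part 2, is asserted in [CPS, Lemma 6.10(a)]. Section 7 shows that the proof of that lemma derives a false identity. I know of no valid proof of this case.

**What is simpler.** There are two main changes.

- The reduction theorem of [CPS, §3] uses structure theorems of Shalev, Liebeck–Nikolov–Shalev and Suprunenko. We replace it by Burnside's trace argument applied to chief factors. The classification of finite simple groups is still used, in one paragraph.
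- The topology in [CPS] uses the main theorem of a second paper [CMPS], a reduction to free actions, and then a further induction. We use one operation throughout: delete the fixed set of a central subgroup of order $p$ and divide by that subgroup. The stabilizer count we need then takes a few lines.

No result of [CPS] or [CMPS] is assumed, but several ideas are borrowed. Testing on coprime actions comes from [CPS] and [MT]. Lemma 2(a) and Lemma 3 follow Mann and Su [MS]. Lemma 2(b), Lemma 4 and the passage to central quotients streamline [CPS, Lemmas 5.2, 6.9 and 5.3]. Section 6 localizes a classical argument for free actions on spheres; compare [GZ].

## 2. Group theory

A $p'$-element is an element of order prime to $p$. We use four standard facts.

- **(G1)** A $p'$-automorphism of a finite $p$-group $P$ is trivial if it is trivial on $P/\Phi(P)$, or on both $N$ and $P/N$ for an invariant normal subgroup $N$ [Go, 5.1.4, 5.3.2].
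- **(G2)** For odd $p$, a finite $p$-group has a characteristic subgroup of class at most two and exponent dividing $p$ on which every nontrivial $p'$-automorphism acts nontrivially [Go, 5.3.13].
- **(G3)** If all elementary abelian subgroups of a finite $p$-group have rank at most $k$, the group is generated by $3k^2$ elements. Indeed, a maximal abelian normal subgroup is self-centralizing, and any $p$-group of its automorphisms is generated by $k(5k-1)/2$ elements [R, Lemma 7.44].
- **(G4)** $\operatorname{Fit}(G)$ is the intersection of the centralizers of the chief factors of $G$ [H, III.4.3].

**Proposition 1.** *Let $G$ be a finite group and $r,e$ positive integers. Suppose that, for every prime $p$ and every $p$-subgroup $P$,*

- **(R)** *$P$ is generated by $r$ elements;*
- **(E)** *$h^e$ centralizes $P$ for every $p'$-element $h\in N_G(P)$.*

*Then $|G:\operatorname{Fit}(G)|$ is bounded in terms of $r$ and $e$.*

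*Proof.* Both conditions pass to subgroups. They also pass to quotients. Indeed, a $p$-subgroup $K/N$ of $G/N$ is the image of a Sylow $p$-subgroup $P$ of $K$. By the Frattini argument, a $p'$-element normalizing $K/N$ lifts to $N_G(P)$, and the $p'$-part of a lift is again a lift.

*Nonabelian simple sections have bounded order.* We use the classification and standard subgroups of the groups of Lie type [GLS]. The alternating group $A_n$ contains $\mathbb Z_3^{\lfloor n/3\rfloor}$, so (R) bounds $n$. This also bounds the rank of a classical group, since its Weyl group is a section. A Suzuki group over $\mathbb F_q$ contains an elementary abelian group of order $q$, so $q\le2^r$. Every other simple group of Lie type over $\mathbb F_q$ has a section $\mathrm{PSL}_2(q)$. There a diagonal element acts on the upper unitriangular subgroup with order at least $(q-1)/2$, so $q\le2e+1$.

*For each chief factor $V$, the group $H=G/C_G(V)$ has bounded order.* If $V$ is nonabelian, it is a product of at most $r$ isomorphic simple groups, so $|V|$ is bounded.

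Otherwise $V$ is an irreducible $\mathbb F_pH$-module of dimension at most $r$. It is absolutely irreducible over the field $k=\operatorname{End}_H(V)$. By (E), all eigenvalues of elements of $H$ are $e$-th roots of unity, so the trace over $k$ takes at most $e^r$ values on $H$. By Burnside's theorem, $H$ contains a basis $(g_i)$ of $\operatorname{End}_k(V)$. An element $g\in H$ is determined by the at most $r^2$ traces $\operatorname{tr}(gg_i)$. Hence $|H|\le e^{r^3}$.

*Conclusion.* By (G4), the homomorphisms from $G/\operatorname{Fit}(G)$ to the symmetric group $S_c$ separate points, for some bounded $c$. So only primes at most $c$ divide its order. Each of its Sylow subgroups is $r$-generated, so has at most $(c!)^r$ homomorphisms to $S_c$, and therefore has bounded order. ∎

## 3. Free actions and the rank

In Sections 3 and 4, $p$ is a prime and cohomology is sheaf cohomology, with coefficients in $\mathbb F_p$ unless indicated. Put $\beta(Y)=\dim H^*(Y)$. No bound depends on $p$. A *bounded power* of $h$ is $h^e$ with $e$ a bounded positive integer.

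An action is *generically free* if the points with trivial stabilizer are dense. We use three classical facts about a finite group acting continuously on a $d$-manifold $X$.

- **(S1)** (Newman.) An effective action on a connected manifold is generically free [Br1, III.9].
- **(S2)** (Smith, Floyd.) For a $p$-group $P$, we have $\beta(X^P)\le\beta(X)$. The components of $X^P$ are open in $X^P$ and are mod $p$ cohomology manifolds, of even codimension if $p$ is odd [Br1, III.7], [B, V].
- **(S3)** (Borel.) Let an elementary abelian $p$-group $B$ fix $x$, and let $n(H)$ be the mod $p$ cohomological dimension of $X^H$ at $x$. Then [B, XIII.4.3]
$$d-n(B)=\sum_{|B:H|=p}\big(n(H)-n(B)\big).$$

We also use the Cartan–Leray and Borel spectral sequences [Gr, Chapter V].

**Lemma 2.** *Let $Y$ be a nonempty closed subset of a $d$-manifold, with $\beta(Y)\le b$. Let $A\cong\mathbb Z_p^r$ act freely on $Y$.*

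*(a) The rank $r$ is bounded in terms of $d$ and $b$.*

*(b) Suppose the action extends to $A\rtimes\langle h\rangle$, where $h$ is a $p'$-element acting trivially on $H^*(Y)$. Then a power of $h$, bounded in terms of $d$ and $b$, centralizes $A$.*

*Proof.* The stabilizer $A_0$ of a component of $Y$ has index at most $b$. In (b), $h$ preserves every component, so it normalizes $A_0$ and acts trivially on $A/A_0$. By (G1), we may therefore assume that $Y$ is connected. We may also assume $r\geq1$.

Consider the spectral sequence
$$E_2^{i,j}=H^i(A;H^j(Y))\Longrightarrow H^{i+j}(Y/A).$$
The abutment vanishes above degree $d$. So, for $i>d$, the space $H^i(A)=E_2^{i,0}$ has a filtration whose successive quotients are subquotients of the spaces $E_2^{i-j-1,j}$, $j\ge1$. Moreover, the $A$-module $H^j(Y)$ has a filtration with trivial one-dimensional quotients.

(a) The numbers $a_i=\dim H^i(A)=\binom{r+i-1}{i}$ are nondecreasing. The two filtrations give $a_{d+1}\le b\,a_d$, that is, $r+d\le b(d+1)$.

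(b) Both filtrations are $h$-invariant. Hence, for $i>d$, every eigenvalue of $h$ on $H^i(A)\otimes\overline{\mathbb F}_p$ already occurs in a lower degree. So $h$ has at most $D=a_0+\dots+a_d$ distinct eigenvalues on all of $H^*(A)\otimes\overline{\mathbb F}_p$. By (a), $D$ is bounded.

The ring $H^*(A)$ naturally contains the symmetric algebra of $A^*=\operatorname{Hom}(A,\mathbb F_p)$. Thus every power of an eigenvalue on $A^*$ occurs, and each such eigenvalue has order at most $D$. Since $h$ acts semisimply, $h^{D!}$ centralizes $A$. ∎

**Lemma 3.** *Let an elementary abelian $p$-group $A$ act generically freely on a nonempty $d$-manifold $X$ with $\beta(X)\le b$. Then the rank of $A$ is bounded in terms of $d$ and $b$. If the action is not free, some point has a stabilizer of order $p$.*

*Proof.* Suppose $1\ne B\le A$ fixes $x$. Then $X^B$ is nowhere dense, so $n(B)<d$. By (S3), some subgroup $H$ of index $p$ in $B$ has $n(H)>n(B)$. Iterating shows that $B$ has rank at most $d$.

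If $B=A_x$, the points of $X^H\setminus X^B$ close to $x$ have stabilizer exactly $H$. So a minimal nontrivial stabilizer has order $p$.

Finally, if $B$ is a maximal stabilizer, then $A/B$ acts freely on $X^B$. Its rank is bounded by (S2) and Lemma 2(a). ∎

## 4. Deleting a fixed set and dividing

Let a finite $p$-group $P$ act on a $d$-manifold $X$ with $\beta(X)\le b$. Given a central subgroup $Z\le P$ of order $p$, put
$$U=X\setminus X^Z,\qquad X'=U/Z,\qquad b'=2(d+1)b.$$
Then $X'$ is a $d$-manifold with an action of $P/Z$. The image of $u\in U$ has stabilizer $P_uZ/Z$. In particular, generic freeness passes to $X'$.

**Lemma 4.** *We have $\beta(X')\le b'$. If a homeomorphism $h$ of $X$ has order prime to $p$, commutes with $Z$ and acts trivially on $H^*(X)$, then it acts trivially on $H^*(X')$.*

*Proof.* We work with $\mathbb F_p\langle h\rangle$-modules, which are semisimple. For the first assertion take $h=1$.

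Let $\mathcal O$ denote the mod $p$ orientation sheaf of $X$, and also its restrictions to subspaces. The group $Z$ acts freely on $U$, so $H^i_{Z,c}(U;\mathcal O)=0$ for $i>d$. Over $X^Z$ it acts trivially on $\mathcal O$, because the stalks are one-dimensional. The exact sequence of the closed set $X^Z$ and the Künneth formula give
$$H^{d+1}_{Z,c}(X;\mathcal O)\cong H^{d+1}_{Z,c}(X^Z;\mathcal O)\cong\bigoplus_jH^j_c(X^Z;\mathcal O).$$
These isomorphisms respect $h$, because $h$ commutes with $Z$.

For any $Z$-module $V$, each $H^i(Z;V)$ is naturally a subquotient of $V$. The Borel spectral sequence therefore shows that $H_c^*(X^Z;\mathcal O)$ is isomorphic, ignoring degrees, to a subquotient of $H^*_c(X;\mathcal O)\cong H_{d-*}(X)$.

By the nonequivariant exact sequence of $X^Z$, the space $H^*_c(U;\mathcal O)\cong H_{d-*}(U)$ has dimension at most $2b$ and trivial $h$-action. Finally, the spectral sequence of the covering $U\to X'$ shows that each of $H^0(X'),\dots,H^d(X')$ is isomorphic to a subquotient of $H^*(U)$. ∎

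**Lemma 5.** *(a) Let $\bar C\le P/Z$ have order $p$ and a fixed point in $X'$. The number of subgroups $C\le P$ of order $p$ with $CZ/Z=\bar C$ and $U^C\ne\emptyset$ is between $1$ and $b'$.*

*(b) The number of point stabilizers of order $p$ in $P$ is bounded in terms of $d$, $b$ and $\log_p|P|$.*

*Proof.* (a) Write $\bar C=E/Z$. The image of $u\in U$ is fixed by $\bar C$ exactly when $E_u$ is a complement to $Z$ in $E$. So $(X')^{\bar C}$ is the disjoint union of the closed sets $U^C/Z$, as $C$ runs over these complements. It has at most $b'$ components, by (S2) and Lemma 4.

(b) Call this number $N(P,X)$. A stabilizer of order $p$ other than $Z$ belongs to a point of $U$, and maps to a stabilizer of order $p$ in $P/Z$. By (a),
$$N(P,X)\le1+b'\,N(P/Z,X').$$
Now use induction on $|P|$. ∎

**Proposition 6.** *Let $P$ be a $p$-group of order at most $p^s$, let $h$ be a $p'$-element, and let $m\geq1$. Suppose that $P\rtimes\langle h\rangle$ acts on a nonempty $d$-manifold $X$, and that:*

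1. *$P$ acts generically freely;*
2. *$\beta(X)\le b$, and $h$ acts trivially on $H^*(X)$;*
3. *whenever $k\in\langle h\rangle$ normalizes a subgroup $C\le P$ of order $p$ with $X^C\ne\emptyset$, the element $k^m$ centralizes $C$.*

*Then a power of $h$, bounded in terms of $d,b,s,m$, centralizes $P$.*

*Proof.* We use induction on $s$ and assume $P\ne1$. The hypotheses persist when $h$ is replaced by a power. Let $A$ be the group of central elements of $P$ of order dividing $p$.

If $A$ acts freely, a bounded power of $h$ centralizes $A$, by Lemma 2(b). Otherwise, Lemmas 3 and 5(b), applied to $A$, show that its stabilizers of order $p$ form a nonempty set of bounded size. A bounded power of $h$ normalizes one of them, and by (3) a further bounded power centralizes it.

In both cases we may therefore assume that $h$ centralizes a subgroup $Z\le A$ of order $p$. Form $X'$ using this $Z$. The action of $(P/Z)\rtimes\langle h\rangle$ on $X'$ satisfies (1). It satisfies (2) with $b'$ in place of $b$, by Lemma 4.

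It also satisfies (3) with $m\cdot b'!$ in place of $m$. Indeed, suppose $k$ normalizes a subgroup $\bar C$ as in Lemma 5(a). Then $k$ permutes the subgroups $C$ counted there. So $k^{b'!}$ normalizes one of them, and $k^{m\cdot b'!}$ centralizes it and hence centralizes $\bar C$.

By induction, a bounded power of $h$ centralizes $P/Z$. It also centralizes $Z$, so it centralizes $P$ by (G1). ∎

## 5. Proof of Theorem A

Let $T$ be the torsion subgroup of $H_*(M;\mathbb Z)$, and let $L=H_*(M;\mathbb Z)/T$. Let $G_0$ be the kernel of the action of $G$ on $T\oplus L$. It has bounded index, by Minkowski's bound on the orders of finite subgroups of $\mathrm{GL}_n(\mathbb Z)$.

The space $H_*(M;\mathbb F_p)$ has a natural filtration with quotients $T\otimes\mathbb F_p$, $L\otimes\mathbb F_p$ and $\operatorname{Tor}(T,\mathbb F_p)$. So every $p'$-element of $G_0$ acts trivially on it.

The action is generically free by (S1). Lemma 3 and (G3) show that $G_0$ satisfies (R) with bounded $r$.

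To check (E), let a $p'$-element $h\in G_0$ normalize a $p$-subgroup $P$. If $p=2$, then $h^{|\mathrm{GL}_r(\mathbb F_2)|}$ centralizes $P$, by (G1). If $p$ is odd, let $Q\le P$ be the subgroup given by (G2). Both $[Q,Q]$ and $Q/[Q,Q]$ are elementary abelian, so $|Q|\le p^{2r}$. Proposition 6, with $s=2r$ and $m=w!$, shows that a bounded power of $h$ centralizes $Q$, and hence $P$. Taking the factorial of the bound gives one exponent $e$ that works for all $p$, $P$ and $h$.

Proposition 1 now bounds $|G_0:\operatorname{Fit}(G_0)|$. Since $G_0$ is normal in $G$, we have $\operatorname{Fit}(G_0)\le\operatorname{Fit}(G)$. ∎

## 6. Proofs of Theorem B and Corollary C

Let $C=\langle g\rangle\le G$ have odd prime order $p$, and let $F$ be a component of $M^C$. By (S1) and (S2), $F$ is a mod $p$ cohomology manifold of dimension $d-2n$, with $n\ge1$. Suppose $h\in G$ satisfies
$$hF=F,\qquad hgh^{-1}=g^\lambda,\qquad\lambda\in\mathbb F_p^\times.$$

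For a smooth action it is immediate that $\lambda$ has order at most $d$. The eigenvalues of the derivative of $g$ are constant along $F$, so the nontrivial ones are permuted by $z\mapsto z^\lambda$. The following argument needs no derivative.

Let $\mathcal H^j$ be the restriction to $F$ of the sheaf associated with $V\mapsto H^j(V\setminus F;\mathbb F_p)$. For oriented open sets $V$, Alexander duality identifies $H^j(V,V\setminus F)$ with the Borel–Moore homology of $V\cap F$ in degree $d-j$ [Br2, V.9]. It follows that the only nonzero sheaves $\mathcal H^j$ are
$$\mathcal H^0=\mathbb F_p,\qquad \mathcal L:=\mathcal H^{2n-1}\cong\mathcal O_F\otimes(\mathcal O_M|_F)^{-1}.$$
Here $\mathcal O_F$ and $\mathcal O_M$ are the mod $p$ orientation sheaves, and the isomorphism is canonical.

**Lemma 7.** *The sheaf $\mathcal L$ is constant, and $h^*$ acts on its global sections as multiplication by $\lambda^n$. If $F$ is tame, then $\lambda^n=\pm1$.*

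*Proof.* Fix $x\in F$. For small invariant neighbourhoods $V$ of $x$, the group $C$ acts freely on $V\setminus F$. Take the direct limit of the Cartan–Leray spectral sequences of these actions. It has $E_2^{i,j}=H^i(C)\otimes\mathcal H^j_x$, and its abutment vanishes above degree $d$.

There are only two rows, and the differentials are $H^*(C)$-linear. The transgression $\mathcal L_x\to H^{2n}(C)$ is therefore nonzero, since otherwise the whole bottom row would survive. Both spaces are one-dimensional, so it is an isomorphism.

A transgression relation at $x$ already holds on some $V$, and hence at all points of $V\cap F$. So these maps identify $\mathcal L$ with the constant sheaf $H^{2n}(C)$. By naturality, $h^*$ corresponds to the map induced by $g\mapsto g^\lambda$ on $H^{2n}(C)$. This is multiplication by $\lambda^n$.

Now let $F$ be tame, and let $F^\circ$ be its set of manifold points. This set is nonempty, connected and $h$-invariant. Over $F^\circ$, the same duality with integer coefficients shows that $\mathcal L$ is naturally the reduction of a local system with stalk $\mathbb Z$. That system is constant, since $\mathcal L$ is constant and $p$ is odd. Its group of sections is thus $\mathbb Z$, on which $h^*$ acts by $\pm1$. ∎

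*Proof of Theorem B.* A subgroup of order two has no nontrivial automorphism, so let $C$ be as above. By (S2), $M^C$ has at most $b$ components. The stabilizer of $F$ therefore has index at most $b$ in $N_G(C)$. Its elements satisfy $\lambda^{2n}=1$, so they induce at most $2n\le d$ automorphisms of $C$. ∎

*Proof of Corollary C.* We first reduce to connected $M$. The subgroup $G_1$ preserving every component is normal of index at most $b!$. It embeds in the product of its images on the at most $b$ components. The preimage of the product of their Fitting subgroups lies in $\operatorname{Fit}(G_1)\le\operatorname{Fit}(G)$. The homology of each component is a direct summand of $H_*(M;\mathbb Z)$, so there are finitely many possibilities for it. This gives the reduction.

(1) By Theorems A and B, it suffices to check that each $F$ is tame.

- For free actions there is nothing to check.
- For smooth or locally linear actions, $F$ is a manifold.
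- For PL actions, $F$ is a connected polyhedral mod $p$ homology manifold. The complement of its codimension-two skeleton is a connected dense open manifold.
- If $d\le4$, then $F$ is a cohomology manifold of dimension at most two, hence a manifold [Br2, V.16.32].

(2) Let $C\le G$ have prime order $p$ and a fixed point. The cyclic group $N_G(C)/C_G(C)$ is generated by the image of a $p'$-element $h$. The Fitting subgroup of $C\rtimes\langle h\rangle$ is the centralizer of $C$ in that group, so its index is $|N_G(C):C_G(C)|$. The special case therefore bounds $w$, and Theorem A gives (T). The converse is trivial. ∎

## 7. The gap in the original proof

Numbering refers to the April 2022 version of [CPS]. Its Lemma 6.10(a) concerns an effective action of $\mathbb Z_p\rtimes H$ in which $\mathbb Z_p$ has a fixed point, $p\nmid|H|$, and $H$ acts trivially on $H_*(M;\mathbb F_p)$. It asserts that a subgroup of bounded index in $H$ centralizes $\mathbb Z_p$. The proof of (T) depends on it through Lemmas 6.11 and 6.1 there.

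The proof of the lemma derives the identity
$$\lambda^{\lceil(d-k)/2\rceil}=1$$
for every element of $H$ preserving a $k$-dimensional component $F$ of the fixed set.

**This identity is false.** Let the dihedral group $\mathbb Z_p\rtimes\mathbb Z_2$, with $p$ odd, act on $\mathbb R^2$ in the usual way. All the hypotheses hold, but $d=2$, $k=0$ and $\lambda=-1$.

The error is that the isomorphism $\mathcal O_M|_F\cong\mathcal O_F$ of [CPS, Proposition 4.7] is used as though it were $H$-equivariant. As noted in the proof of [CMPS, Proposition 2.5], it depends on a choice of generator of $\mathbb Z_p$. Such an isomorphism is a nonzero section of $\mathcal L$, so by Lemma 7 the element $h$ multiplies it by exactly $\lambda^n$, where $2n=d-k$. Once this factor is restored, the computation in [CPS] gives only $\lambda^n=\lambda^n$.

The example refutes the proof, not the statement of the lemma. For tame $F$, Lemma 7 repairs the proof by using integral orientations. In general, Smith theory supplies only a mod $p$ orientation of $F$, and one needs a reason why $h$ cannot multiply it by an element of large order in $\mathbb F_p^\times$.

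It would suffice to know that every connected mod $p$ cohomology manifold has an orientable cover of degree at most two. Applied to the mapping torus of $h|_F$, this would give $\lambda^n=\pm1$. However, Allday, Franz and Puppe [AFP, §2] record the existence of such covers for homology manifolds over a field as unclear, referring to [Br2, p. 331].

By Corollary C(2), any proof of (T) must bound the order of $\lambda$ for wild fixed sets. Given such a bound, Sections 2–5 supply the rest of the proof.
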